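# Masas of the Calkin algebra with arbitrary spectrum, and the bounding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume CH, or that at least ℵ₂ Cohen reals have been added to an arbitrary model. We show that a commutative unital C\*-algebra of density ℵ₁ is isomorphic to a masa of the Calkin algebra if and only if its spectrum has no $G_\delta$ point. This removes the hypothesis of total disconnectedness from two theorems of Koszmider. We also prove in ZFC that the Calkin algebra has a masa of density ℵ₁ if and only if $\mathfrak b=\aleph_1$.

## 1. Introduction

Let $H=\ell_2(\mathbb N)$, let $\mathbb K$ be the ideal of compact operators, and let $\pi:B(H)\to\mathcal Q=B(H)/\mathbb K$ be the quotient map. A *masa* is a maximal abelian C\*-subalgebra. Compact spaces are Hausdorff. The bounding number $\mathfrak b$ is the least size of a subset of $\mathbb N^{\mathbb N}$ that is unbounded under eventual domination $\le^*$.

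### Previous results

The best previous results on the isomorphism types of masas of density ℵ₁ are due to Koszmider.

* Under CH, if $K$ is compact, **totally disconnected**, of weight ℵ₁ and without $G_\delta$ points, then $C(K)$ is isomorphic to a masa of $\mathcal Q$ [K1]. That paper asks for a version covering masas not generated by projections.
* The same holds after adding Cohen reals to a model of CH. There are then ℵ₂ unitarily inequivalent such masas without commutative lifts [K2, Theorem 1.2]. That paper notes that its methods meet K-theoretic obstacles for other spaces.
* In ZFC, every point in the spectrum of a masa has character at least $\mathfrak p$ [K2, Theorem 1.1]. Hence the spectrum has no $G_\delta$ point, and the masa has density at least $\mathfrak p$.

### New results

Call an embedding of a subalgebra $A\subseteq\mathcal Q$ into $\mathcal Q$ *locally inner* if, on each separable subalgebra of $A$, it is implemented by a unitary on $H$.

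**Theorem A.** *Assume CH, or that the universe is obtained by adding at least ℵ₂ Cohen reals to an arbitrary model of ZFC. Let $K$ be any compact space of weight ℵ₁. Then $C(K)$ is isomorphic to a masa of $\mathcal Q$ if and only if $K$ has no $G_\delta$ point.*

*In that case there are $2^{\aleph_1}$ pairwise unitarily inequivalent such masas, none with a commutative lift. They can be taken to be locally inner images of any given unital copy of $C(K)$ in $\mathcal Q$.*

Theorem A contains [K2, Theorem 1.2], because adding at most ℵ₁ Cohen reals preserves CH. The count is optimal, since $\mathcal Q$ has at most $\mathfrak c^{\aleph_1}=2^{\aleph_1}$ subalgebras of density ℵ₁. Under CH the theorem determines the isomorphism types of all masas of $\mathcal Q$, which answers the question from [K1].

The second theorem determines exactly when masas of density ℵ₁ exist. It concerns Dugundji compacta, recalled in Section 5. These include all compact groups and all products of compact metrizable spaces.

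**Theorem B (ZFC).**

1. *If $C(K)$ is isomorphic to a masa of $\mathcal Q$, then every nonempty open subset of $K$ has weight at least $\mathfrak b$.*
2. *If $\mathfrak b=\aleph_1$ and $K$ is a Dugundji compactum of weight ℵ₁ without $G_\delta$ points, then $C(K)$ is isomorphic to a masa of $\mathcal Q$.*

Nonmetrizable cubes and nonmetrizable compact groups have no $G_\delta$ points, so Theorem B gives the following.

**Corollary C.** *The following are equivalent in ZFC.*

1. *$\mathfrak b=\aleph_1$.*
2. *$\mathcal Q$ has a masa of density ℵ₁.*
3. *$C(\{0,1\}^{\omega_1})$ is isomorphic to a masa of $\mathcal Q$.*
4. *The projectionless algebra $C([0,1]^{\omega_1})$ is isomorphic to a masa of $\mathcal Q$.*
5. *$C(G)$ is isomorphic to a masa of $\mathcal Q$ for every compact group $G$ of weight ℵ₁.*

*In particular, if $\mathfrak c\le\aleph_2$, the least density of a masa of $\mathcal Q$ is exactly $\mathfrak b$.*

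Thus masas of density less than $\mathfrak c$ exist in the random and Miller models. They do not exist in the Laver model, although $\mathfrak p<\mathfrak c$ there; see [Bl] for these models. The analogue for mad families fails, since $\mathfrak b=\aleph_1<\mathfrak a$ is consistent [Sh].

We do not decide whether $\mathfrak b=\aleph_1$ suffices for all the spaces in Theorem A.

## 2. Coherent conjugation

Let $p_n$ be the projection onto the first $n$ basis vectors. A *symmetry* is a self-adjoint unitary. Operators *essentially commute* if their commutator is compact.

Let $C\subseteq\mathcal Q$ be commutative and unital, and let $t=t^*$ commute with $C$. We say that $t$ *splits* a character $x$ of $C$ if $x$ has two distinct extensions to characters of $C^*(C,t)$. These extensions differ at $t$, so $t$ also splits the restriction of $x$ to every unital subalgebra. By Stone–Weierstrass, if $t\notin C$, then $t$ splits some character.

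**Lemma 1.** *Let $S_1,\dots,S_k$ be self-adjoint, with images in a commutative unital subalgebra of $\mathcal Q$ having a character $x$. For all $N$ and $\eta>0$ there is a finitely supported unit vector $v$ with $p_Nv=0$ and $\|(S_i-x(\pi S_i))v\|<\eta$ for every $i$.*

*Proof.* The positive operator $\sum_i(S_i-x(\pi S_i))^2$ has $0$ in its essential spectrum. So its quadratic form has infimum $0$ on the unit sphere of $(1-p_N)H$. ∎

Let $C\subseteq\mathcal Q$ be separable and unital. For unitaries on $H$, write $U_k\to_C U$ if $U_k\to U$ \*-strongly and
$$\|U_kSU_k^*-USU^*\|\to0\qquad(S\in\pi^{-1}(C)).$$
Choose dense sequences $(\xi_i)$ and $(S_i)$ in the unit balls of $H$ and $\pi^{-1}(C)$. This convergence is given by the complete metric
$$d_C(U,V)=\sum_i2^{-i}\big(\|(U-V)\xi_i\|+\|(U^*-V^*)\xi_i\|+\|US_iU^*-VS_iV^*\|\big).$$
Left multiplication by a unitary is a homeomorphism. Let $\mathcal U_0$ be the group of unitaries in $1+\mathbb K$, and let $\mathcal G(C)$ be its $d_C$-closure. If $C\subseteq C_1$, then $\mathcal G(C_1)\subseteq\mathcal G(C)$.

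**Lemma 2.**

(a) *$\mathcal G(C)$ is a group, and its image in $\mathcal Q$ commutes with $C$.*

(b) *Every symmetry whose image commutes with $C$ belongs to $\mathcal G(C)$.*

(c) *Let $C_0\subseteq C_1\subseteq\cdots$ be separable and unital, and let the unitaries $U_n$ satisfy $U_n^*U_{n+1}\in\mathcal G(C_n)$. Then some unitary $U$ satisfies $U_n^*U\in\mathcal G(C_n)$ for all $n$.*

*Proof.* (a) Let $V_k\in\mathcal U_0$ and $V_k\to_CW$. For $S\in\pi^{-1}(C)$, the operator $WSW^*-S$ is a norm limit of compact operators. So $\pi(W)$ commutes with $C$, and $W$ normalizes $\pi^{-1}(C)$. Closure under products now follows from the triangle inequality. Closure under inverses follows from
$$\|V_k^*SV_k-W^*SW\|=\|S-V_k(W^*SW)V_k^*\|\to0.$$

(b) Write the symmetry as $W=e^{iX}$ with $X=X^*\in C^*(W)$. Let $(h_k)$ be an approximate unit of $\mathbb K$ that is quasicentral for $\pi^{-1}(C)$ [Ar], and put $X_k=h_kXh_k$. Then $e^{iX_k}\in\mathcal U_0$, and $e^{itX_k}\to e^{itX}$ strongly for every real $t$. For $S\in\pi^{-1}(C)$, the commutators $[X_k,S]$ converge in norm to the compact operator $[X,S]$. Dominated convergence in
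$$e^{iX_k}Se^{-iX_k}-S=i\int_0^1e^{itX_k}[X_k,S]e^{-itX_k}\,dt$$
gives $e^{iX_k}\to_CW$.

(c) This is the abstract Mittag-Leffler argument. The cosets $\mathcal C_n=U_n\mathcal G(C_n)$ decrease, and $\mathcal C_n$ is $d_{C_n}$-closed. Also $\mathcal C_{n+1}\supseteq U_{n+1}\mathcal U_0$ is $d_{C_n}$-dense in $U_{n+1}\mathcal G(C_n)=\mathcal C_n$. So we can choose $V_n\in\mathcal C_n$ with $d_{C_m}(V_n,V_{n+1})<2^{-n}$ for all $m\le n$. This sequence converges in every $d_{C_m}$, always to its strong limit $U$. Hence $U\in\bigcap_m\mathcal C_m$. ∎

A *filtration* of a unital C\*-algebra $A$ is a continuous increasing chain $(A_\alpha)_{\alpha<\omega_1}$ of separable unital subalgebras with union $A$. If $A\subseteq\mathcal Q$, call a sequence of unitaries *coherent* if
$$U_0=1,\qquad U_\alpha^*U_\beta\in\mathcal G(A_\alpha)\quad(\alpha<\beta).$$
A coherent sequence of length $\omega_1$ defines a locally inner embedding
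$$\psi(f)=\pi(U_\alpha)f\pi(U_\alpha)^*\qquad(f\in A_\alpha).$$

By Lemma 2(c), a coherent sequence can always be continued at a countable limit ordinal. By Lemma 2(b), we may put $U_{\alpha+1}=U_\alpha W$ for any symmetry $W$ whose image commutes with $A_\alpha$.

All of $A$ is embedded from the start, so no extension problem arises. This is how we avoid the K-theoretic obstacles. Transfinite limits of inner automorphisms of $\mathcal Q$ were used by Phillips and Weaver [PW]. Building a masa by successively eliminating commuting operators goes back to Anderson [An].

## 3. Proof of Theorem A

Necessity follows from [K2, Theorem 1.1]. Suppose that $K$ has no $G_\delta$ point. By Parovičenko's theorem [Pa], every compact space of weight ℵ₁ is a continuous image of $\beta\mathbb N\setminus\mathbb N$. So $C(K)$ embeds unitally into $\ell_\infty/c_0\subseteq\mathcal Q$.

Let $A\subseteq\mathcal Q$ be any unital copy of $C(K)$. Choose self-adjoint operators $B_\alpha$ such that the algebras $A_\alpha=C^*(1,\pi B_\xi:\xi<\alpha)$ form a filtration of $A$ and $\pi B_\alpha\notin A_\alpha$.

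### 3.1. Generic symmetries

Fix $\alpha$, and list $\{1\}\cup\{B_\xi:\xi<\alpha\}$ as $(S_i)_{i\in\mathbb N}$, allowing repetitions. An *$n$-block* is a nonempty finite interval $I$ together with a symmetry $w$ of $\ell_2(I)$ that has algebraic entries and satisfies
$$\|[w-p_I,S_i]\|<2^{-n}\qquad(i\le n).$$
Here $p_I$ is the projection onto $\ell_2(I)$, and $w$ is extended by zero. There are infinitely many $n$-blocks starting at any given integer, since $w=p_I$ is allowed. Order them using a fixed enumeration of the finite matrices with algebraic entries.

For $c\in\mathbb N^{\mathbb N}$, let $(I_n,w_n)$ be the $c(n)$-th $n$-block starting immediately after $I_{n-1}$, with $I_0$ starting at $0$. Put
$$W_\alpha(c)=\bigoplus_nw_n.$$
This symmetry depends strongly continuously on $c$. Its image commutes with $A_\alpha$, because $[W_\alpha(c),S_i]=\sum_n[w_n-p_{I_n},S_i]$ is a norm convergent sum of finite rank operators.

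For self-adjoint $T$, define the Borel set
$$\mathcal X_\alpha(T)=\{c:[T,W_\alpha(c)B_\alpha W_\alpha(c)]\in\mathbb K\}.$$
The idea of splitting a common character in the next lemma comes from [K1].

**Lemma 3.** *If $\pi T$ commutes with $A_\alpha$, and $\pi T$ and $\pi B_\alpha$ split the same character $y$ of $A_\alpha$, then $\mathcal X_\alpha(T)$ is meagre.*

*Proof.* Let $\lambda_1\ne\lambda_2$ be values of $\pi T$ on extensions of $y$, and let $\mu_1\ne\mu_2$ be such values of $\pi B_\alpha$. Put $\varepsilon=|\lambda_1-\lambda_2||\mu_1-\mu_2|/4$. The sets
$$\mathcal O_N=\{c:\|[T,W_\alpha(c)B_\alpha W_\alpha(c)](1-p_N)\|>\varepsilon\}$$
are open, and their intersection misses $\mathcal X_\alpha(T)$. We show that each is dense.

Fix the first $n$ blocks and let $\eta>0$. By Lemma 1 there are unit vectors $v_1,v_2,u_1,u_2$ with algebraic entries and disjoint finite supports, lying beyond $N$ and beyond these blocks, such that
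$$\|(T-\lambda_j)v_j\|<\eta,\qquad\|(B_\alpha-\mu_j)u_j\|<\eta,$$
and $\|(S_i-y(\pi S_i))\xi\|<\eta$ for $i\le n$ and each of the four vectors $\xi$.

Let $I$ be the next interval, taken long enough to contain the four supports. Let $w$ exchange $v_1$ with $(u_1+u_2)/\sqrt2$, exchange $v_2$ with $(u_1-u_2)/\sqrt2$, and fix their orthogonal complement in $\ell_2(I)$. Then $\|[w-p_I,S_i]\|\le8\eta$ for $i\le n$, so $(I,w)$ is an $n$-block when $\eta$ is small. For every continuation $c$, the symmetry $W=W_\alpha(c)$ satisfies
$$\langle[T,WB_\alpha W]v_1,v_2\rangle=\tfrac12(\lambda_2-\lambda_1)(\mu_1-\mu_2)+O(\eta),$$
uniformly in $c$. For small $\eta$, all these continuations lie in $\mathcal O_N$. ∎

**Lemma 4.** *Let $(U_\alpha)$ be coherent, with $U_{\alpha+1}=U_\alpha W_\alpha(c_\alpha)$. Let $T$ be self-adjoint with $\pi T$ commuting with $\psi(A)$. Then $c_\alpha\in\mathcal X_\alpha(U_\alpha^*TU_\alpha)$ for every $\alpha$. If $\pi T\notin\psi(A)$, this set is meagre for unboundedly many $\alpha$.*

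*Proof.* The first assertion says that $\pi T$ commutes with $\psi(\pi B_\alpha)$.

If $\pi T\notin\psi(A)$, it splits $x\circ\psi^{-1}$ for some $x\in K$. So $\pi(U_\alpha^*TU_\alpha)$ splits $x|A_\alpha$ for every $\alpha$. By Lemma 3, it suffices to show that $\pi B_\alpha$ splits $x|A_\alpha$ for unboundedly many $\alpha$.

Suppose this fails for all $\alpha\ge\alpha_0$. By induction, $x$ is then the only character of $A$ extending $x|A_{\alpha_0}$. Since $A_{\alpha_0}$ is separable, $x$ is a $G_\delta$ point, a contradiction. ∎

### 3.2. The CH case

List the self-adjoint operators as $(T_\xi)_{\xi<\omega_1}$. We construct $U_s$ for $s\in2^{<\omega_1}$, coherent along each branch, using Lemma 2(c) at limit levels.

For $s\in2^\alpha$, choose $c_0,c_1$ outside all those sets $\mathcal X_\alpha(U_s^*T_\xi U_s)$, $\xi<\alpha$, that are meagre. Require also that
$$c_1\notin\mathcal X_\alpha\big(W_\alpha(c_0)B_\alpha W_\alpha(c_0)\big).$$
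This last set is meagre by Lemma 3, because $\pi B_\alpha\notin A_\alpha$ and conjugation by $\pi W_\alpha(c_0)$ fixes $A_\alpha$ pointwise. Put $U_{s^\frown i}=U_sW_\alpha(c_i)$.

By Lemma 4, every branch gives a masa. The masas from different branches do not commute with each other, so they are distinct. Each unitary equivalence class has at most $\mathfrak c=\aleph_1$ members. Hence there are $2^{\aleph_1}$ classes.

### 3.3. The Cohen case

We identify operators with their matrices. The sequence $(B_\alpha)$ depends on at most ℵ₁ Cohen coordinates. Setting aside ℵ₁ other coordinates, write the universe as $M[z]$, where $(B_\alpha)\in M$ and
$$z=(z_\alpha)_{\alpha<\omega_1},\qquad z_\alpha:2^{<\omega}\to\mathbb N,$$
is generic over $M$ for finite partial functions. Choose the enumerations of Section 3.1 in $M$.

In $M$, recursively choose names $\dot U_\alpha$ for the forcing that adds Cohen reals $(\dot c_\beta)_{\beta<\alpha}$ in $\mathbb N^{\mathbb N}$. Arrange that coherence and $\dot U_{\alpha+1}=\dot U_\alpha W_\alpha(\dot c_\alpha)$ are forced. At limits, apply Lemma 2(c) in the corresponding extension.

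Coherence persists to larger models. Indeed, membership in $\mathcal G(A_\alpha)$ is witnessed by a sequence of matrices, and the norm convergence need only be checked on the generators $B_\xi$, $\xi<\alpha$.

Fix injections $\iota_\alpha:2^\alpha\to2^\omega$ in $M$. For $s\in2^{\omega_1}\cap M$ put
$$c_\alpha^s(n)=z_\alpha\big(\iota_\alpha(s|\alpha)|n\big).$$
The sequence $c^s$ is Cohen generic over $M$. Evaluating the names at $c^s$ gives a coherent sequence $(U_\alpha^s)$ and an embedding $\psi_s$.

*Maximality.* Every self-adjoint $T$ belongs to $M[z|\alpha]$ for all large $\alpha$. That model contains $U_\alpha^s$, and hence a code for $\mathcal X_\alpha((U_\alpha^s)^*TU_\alpha^s)$. The real $c_\alpha^s$ is Cohen over it. Meagreness of a coded Borel set is absolute, so $c_\alpha^s$ avoids this set whenever it is meagre. By Lemma 4, $\psi_s(A)$ is a masa.

*Inequivalence.* Suppose that $s\ne t$, that $\pi Z$ is unitary, and that
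$$\pi(Z)\psi_t(A)\pi(Z)^*=\psi_s(A).$$
Choose $\alpha$ with $s|\alpha\ne t|\alpha$ and $Z\in M[z|\alpha]$. The real $c_\alpha^s$ shares only finitely many coordinates with $c^t$, so it is Cohen over $N=M[z|\alpha,c^t]$.

Choose two characters of $A$ with the same restriction $y$ to $A_\alpha$ and with different values $\mu_1,\mu_2$ at $\pi B_\alpha$. There are $\beta<\omega_1$ and a self-adjoint rational polynomial $P$ in the $B_\xi$, $\xi<\beta$, such that $T=ZU_\beta^tP(U_\beta^t)^*Z^*$ satisfies
$$\|\pi T-\psi_s(\pi B_\alpha)\|<|\mu_1-\mu_2|/2.$$
Then $T\in N$, $\pi T\in\psi_s(A)$, and $\pi((U_\alpha^s)^*TU_\alpha^s)$ splits $y$. By Lemmas 3 and 4, $c_\alpha^s$ lies in a meagre set coded in $N$, a contradiction.

Counting nice names gives $|2^{\omega_1}\cap M|=2^{\aleph_1}$ in $M[z]$. So we again obtain $2^{\aleph_1}$ classes.

### 3.4. Lifts

If a masa of $\mathcal Q$ has a commutative lift, it is the image of any masa of $B(H)$ containing that lift. The masas of $B(H)$ form only countably many unitary equivalence classes [Fa, Proposition 12.3.1]. Discarding countably many members of our family completes the proof of Theorem A. ∎

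## 4. Proof of Theorem B(1)

We use the standard block tridiagonalization of operators; compare [Fa, §9.7].

Let $A\cong C(K)$ be a masa. Suppose that a nonempty open set $O$ has weight less than $\mathfrak b$. Then the ideal $\mathcal I=C_0(O)$ has density less than $\mathfrak b$. Fix a positive $a\in\mathcal I$ of norm one, a lift $S_0$ of $a^2$, and a set $\mathcal S$ of fewer than $\mathfrak b$ operators lifting a dense subset of $\mathcal I$.

For $S\in\mathcal S$ choose $h_S\in\mathbb N^{\mathbb N}$ with
$$\|(1-p_{h_S(n)})Sp_n\|+\|p_nS(1-p_{h_S(n)})\|<2^{-n}.$$
Let $h$ eventually dominate every $h_S$. Choose $0=n_0<n_1<\cdots$ such that $n_{k+1}\ge h(n_k)$ and the projections $P_k=p_{n_{k+1}}-p_{n_k}$ satisfy $\|P_kS_0\|>1/2$.

Each $S\in\mathcal S$ differs from $\sum_{|k-l|\le1}P_kSP_l$ by a compact operator. Hence, if $\lambda\in[0,1]^{\mathbb N}$ and $\lambda_{k+1}-\lambda_k\to0$, then $z_\lambda=\pi(\sum_k\lambda_kP_k)$ commutes with $\mathcal I$.

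For $f\in A$ we have $z_\lambda af=afz_\lambda=fz_\lambda a$. By maximality $z_\lambda a\in A$, so $z_\lambda a^2\in\mathcal I$. Moreover,
$$\|(z_\lambda-z_{\lambda'})a^2\|\ge\tfrac12\limsup_k|\lambda_k-\lambda'_k|.$$
Sums of disjointly supported tent functions, of height one and with slopes tending to zero, give $\mathfrak c$ sequences $\lambda$ for which all these upper limits equal one. So $\mathcal I$ has density at least $\mathfrak c\ge\mathfrak b$, a contradiction. ∎

## 5. Proof of Theorem B(2)

We now have neither an enumeration of all operators nor generic reals, so each stage must handle many operators at once. The symmetry chosen at a stage will have two properties.

* On vectors with short supports, new functions have asymptotically the same expectations as old ones. So pairs of such vectors that look alike at one stage look alike at all later stages.
* A new function sends each such pair to two distant vectors that are linked by an element of the fixed algebra $A_0$. The linking element lies in a finite set that does not depend on the stage.

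This independence of the stage is what makes an unbounded family sufficient.

### 5.1. Preparation

Put $A=C(K)$. Given a filtration, write $A_\alpha=C(K_\alpha)$ and let $q_\alpha:K\to K_\alpha$ be the quotient maps.

We use the following known facts [Ha, Sc]. A compact space of weight ℵ₁ is Dugundji exactly when some filtration has all $q_\alpha$ open. Such a space is a continuous image of $\{0,1\}^{\omega_1}$, and is therefore separable.

**Lemma 5.** *The filtration can be chosen so that $q_0$ is open, $K_0$ has no isolated points, and the following holds for each $\delta$. There are a conditional expectation $E:A_{\delta+1}\to A_\delta$ and finitely many self-adjoint $b_1,\dots,b_r\in A_{\delta+1}$ with*
$$Eb_s=0\quad(1\le s\le r),\qquad\sum_sE(b_s^2)=1.$$

*Proof.* Start with all $q_\alpha$ open. For $y\in K_\alpha$, the fibre $q_\alpha^{-1}(y)$ is a $G_\delta$ set, so it contains two points. They have disjoint open neighbourhoods $O,O'$ pulled back from some $K_\beta$ with $\beta>\alpha$. Every point of the neighbourhood $q_\alpha(O)\cap q_\alpha(O')$ of $y$ has at least two preimages in $K_\beta$. By compactness, one $\beta$ works for all of $K_\alpha$.

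Passing to a closed unbounded set of indices, we may assume that every fibre of every map $K_{\delta+1}\to K_\delta$ has at least two points. Then $K_\omega$ has no isolated points, and we start the filtration there.

The expectation comes from the usual selection argument; compare [BK, Lemma 2.1]. Assign to $y\in K_\delta$ the compact convex set of probability measures on its fibre in $K_{\delta+1}$. This assignment is lower semicontinuous, because the bonding map is open. The probability measures on $K_{\delta+1}$ embed affinely and homeomorphically in $\ell_2$. By Michael's theorem [Mi], there is a continuous selection with any prescribed admissible value at one point.

Prescribe a value that is not a point mass. The selection then avoids point masses on a neighbourhood of that point. Averaging finitely many such selections gives a selection $y\mapsto\mu_y$ that is never a point mass. Put $Eb(y)=\int b\,d\mu_y$.

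For each $y$ there is a real $b$ with $E((b-Eb)^2)(y)>0$. By compactness, finitely many real $b_s\in\ker E$ make $\sum_sE(b_s^2)$ invertible. Multiply each by the inverse square root of this sum. ∎

Fix this filtration. Choose nonatomic probability measures $\nu_j$, $j\in\mathbb N$, on $K_0$ with pairwise disjoint supports, such that every nonempty open set contains infinitely many of the supports. To do so, recursively choose disjoint nowhere dense Cantor sets inside the members of a countable base, each listed infinitely often.

Let $G_j:\ell_2\to L_2(\nu_j)$ be an isometry sending the basis to independent standard complex Gaussian variables. For $f\in A_0$ and $\zeta,\zeta'\in\bigoplus_j\ell_2$, put
$$\Phi_f(\zeta,\zeta')=\sum_j\int f\,G_j\zeta_j\,\overline{G_j\zeta'_j}\,d\nu_j.$$
Let $\mathcal Z_m$ be the compact set of those $\zeta$ with $\|\zeta\|\le m$, with $\zeta_j\in p_m\ell_2$ for all $j$, and with $\zeta_j=0$ for $j\ge m$.

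**Lemma 6.** *There are finite subsets $F(1)\subseteq F(2)\subseteq\cdots$ of the unit ball of $A_0$ such that, for all $\zeta,\zeta'\in\mathcal Z_m$, some $f\in F(m)$ satisfies*
$$|\Phi_f(\zeta,\zeta')|>\frac18\sum_j\|\zeta_j\|\|\zeta'_j\|-\frac1m.$$

*Proof.* For $\xi\ne0$, we have $|G_j\xi|\ge\|\xi\|/2$ with probability $e^{-1/4}>3/4$. Hence
$$\int|G_j\xi||G_j\xi'|\,d\nu_j\ge\tfrac18\|\xi\|\|\xi'\|.$$
The $\nu_j$ are mutually singular, so the functional $f\mapsto\Phi_f(\zeta,\zeta')$ has norm $\sum_j\int|G_j\zeta_j||G_j\zeta'_j|\,d\nu_j$. Thus each pair $(\zeta,\zeta')$ has a suitable $f$. The inequality is an open condition on the pair, so compactness gives a finite set. ∎

### 5.2. The inductive hypothesis

Fix a countable dense set $D\subseteq K$. Let $\rho:A\to B(H)$ be the direct sum of infinitely many copies of the evaluation at each point of $D$. Identify $A$ with $\pi\rho(A)$.

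We construct a coherent sequence $(U_\alpha)$ and write $\phi_\alpha(f)=U_\alpha\rho(f)U_\alpha^*$. Thus $\phi_0=\rho$, and $\phi_\beta(f)-\phi_\alpha(f)$ is compact whenever $f\in A_\alpha$ and $\alpha<\beta$.

Since $\mathfrak b=\aleph_1$, there is an unbounded $\le^*$-increasing sequence $(g_\alpha)_{\alpha<\omega_1}$ of strictly increasing functions with $g_\alpha(a)>a$. For every $h\in\mathbb N^{\mathbb N}$, all large $\alpha$ satisfy $h(a)\le g_\alpha(a)$ for infinitely many $a$. Put
$$e_a^\alpha=p_{g_\alpha(a)}-p_a.$$

Fix a dense sequence $(f_n^\gamma)_n$ in each $A_\gamma$. For $a\ge1$, a *$(\gamma,a)$-pair* consists of unit vectors $v,v'\in e_{a'}^\gamma H$, for some $a'\ge a$, such that
$$|\langle\phi_\gamma(f_n^\gamma)v,v\rangle-\langle\phi_\gamma(f_n^\gamma)v',v'\rangle|<1/a\qquad(n<a).$$
This condition becomes stronger as $a$ increases. For $S\in B(H)$, let $\Delta_{\gamma,a}(S)$ be the supremum of $|\langle Sv,v\rangle-\langle Sv',v'\rangle|$ over all $(\gamma,a)$-pairs. Put
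$$\mathcal N_\gamma=\{S\in B(H):\lim_a\Delta_{\gamma,a}(S)=0\}.$$
This is a closed linear subspace containing $\mathbb K$ and $\phi_\gamma(A_\gamma)$. It also contains every $S$ such that $\|e_a^\delta Se_a^\delta\|\to0$ for some $\delta\ge\gamma$.

We maintain the hypothesis
$$\phi_\delta(A_\delta)\subseteq\mathcal N_\gamma\qquad(\gamma\le\delta).\tag{1}$$
It is automatic for $\gamma=\delta$. At a limit stage choose $U_\delta$ by Lemma 2(c). Then (1) persists, because $\mathcal N_\gamma$ is closed and contains $\mathbb K$.

### 5.3. The successor step

Fix $\delta$. Write $\phi=\phi_\delta$, $g=g_\delta$ and $e_a=e_a^\delta$, and take $E,b_1,\dots,b_r$ from Lemma 5. We have $H=\bigoplus_{y\in D}H_y$, where $H_y$ is infinite dimensional and $\phi(f)$ acts on it as $f(y)$.

**Step 1: subspaces almost orthogonal to the ranges of the $e_a$.** Every infinite dimensional closed subspace contains unit vectors $\xi$ with $\sup_a\|e_a\xi\|$ arbitrarily small. To see this, choose in it orthonormal vectors $\xi_1,\dots,\xi_N$ and integers $k_i<k_i'$ with
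$$p_{k_i}\xi_i=0,\qquad\|(1-p_{k_i'})\xi_i\|<1/N,\qquad k_{i+1}\ge g(k_i').$$
An interval $[a,g(a))$ meets at most one $[k_i,k_i')$. So $\xi=N^{-1/2}\sum_i\xi_i$ satisfies $\|e_a\xi\|\le2N^{-1/2}$ for all $a$.

We can therefore choose an orthonormal sequence $(\eta_n)$ in $\bigcup_yH_y$ with $\sup_a\|e_a\eta_n\|<2^{-n}$. Arrange that each $H_y$ contains infinitely many even-indexed terms and infinitely many odd-indexed terms. Let $R_1$ and $R_2$ project onto the closed spans of the even-indexed and odd-indexed terms, and put $R=R_1+R_2$.

These projections commute with $\phi(A)$, and every $R_iH_y$ is infinite dimensional. By dominated convergence,
$$\|Re_a\|^2\le\sum_n\|e_a\eta_n\|^2\to0.\tag{2}$$

**Step 2: dilating the expectation.** We use Voiculescu's theorem in the following form [Vo, Ar]. Let $\sigma$ be a faithful unital representation of a separable C\*-algebra on a separable Hilbert space, with no nonzero compact operator in its range. Let $\vartheta$ be a unital completely positive map of that algebra into $B(H)$. Then some isometry $J$ makes $J^*\sigma(b)J-\vartheta(b)$ compact for all $b$.

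This gives an isometry $J:H\to R_1H$ with
$$J^*\phi(b)J-\phi(Eb)\in\mathbb K\qquad(b\in A_{\delta+1}).\tag{3}$$
For $f\in A_\delta$, expanding $[\phi(f),J]^*[\phi(f),J]$ and using (3) shows that $[\phi(f),J]$ is compact.

**Step 3: localization.** Fix a metric on $K_\delta$. For each $l\ge0$ choose a finite family $(\chi_j)_{j\in\Lambda_l}$ of nonzero nonnegative functions in $A_\delta$, with supports of diameter less than $2^{-l}$ and $\sum_{j\in\Lambda_l}\chi_j^2=1$. Put $O_j=\{x\in K:\chi_j(x)>0\}$. Since $q_0$ is open, we may take the index sets $\Lambda_l$ to be disjoint subsets of $\mathbb N$ such that
$$\operatorname{supp}\nu_j\subseteq q_0(O_j).$$

Choose finite rank projections $\tilde p_n$ that commute with $\phi(A)$ and increase from $\tilde p_0=0$ to $1$. List the ordinals $\le\delta$ as $(\gamma_i)_{i\in\mathbb N}$, allowing repetitions. Put $n_k=0$ for $k\le0$. For $k\ge1$, choose $n_k>n_{k-1}$ so large that
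$$n_k\ge g(n_{k-1}),\qquad\Lambda_l\subseteq[0,n_k)\quad(l\le k+5),\tag{4}$$
$$\|(1-\tilde p_{n_k})Jp_{n_{k-1}}\|<1/k,\qquad\|\tilde p_{n_{k-1}}J(1-p_{n_k})\|<1/k,\tag{5}$$
$$\sum_{j\in\Lambda_{k+2}}\Delta_{\gamma_i,n_k}\big(J^*\phi(b_s^2\chi_j^2)J\big)<1/k\qquad(i\le k,\ s\le r).\tag{6}$$
Condition (6) can be met by (1) and (3).

Put
$$P_l=\tilde p_{n_{l+1}}-\tilde p_{n_{l-3}},\qquad L_j=\tfrac12\phi(\chi_j)P_l\quad(j\in\Lambda_l).$$
Then $P_lP_{l'}=0$ when $|l-l'|>3$. Also $\sum_lP_l=4$ and $\sum_jL_j^*L_j=1$ strongly.

For $j\in\Lambda_l$, the subspaces $\sum_sL_j\phi(b_s)Jp_mH$ of $P_lH$ increase with $m$ and have dimension at most $rm$. By Gram–Schmidt there is an isometry $Y_j:P_lH\to\ell_2$ with
$$Y_jL_j\phi(b_s)Jp_mH\subseteq p_{rm}\ell_2\qquad\text{for all }m,s.\tag{7}$$

**Step 4: copying the Gaussian spaces into $H$.** For $f\in A_0$, the operator $\phi(f)-\rho(f)$ is compact. Choose increasing integers $t_l\ge n_{l+3}$ with
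$$\|(\phi(f)-\rho(f))(1-p_{t_l})\|<2^{-l}\qquad(f\in F(n_{l+3}^2)).\tag{8}$$

For each $l$ and $j\in\Lambda_l$ we construct a finite dimensional subspace $M_j\subseteq R_2H$ and an isometry $I_j:P_lH\to M_j$. The $M_j$ will be pairwise orthogonal. Each $M_j$ will be orthogonal to $p_{t_l}H$ and spanned by vectors from the spaces $H_y$, $y\in D\cap O_j$. In particular, it will be invariant under $\phi(A)$. Finally, for $f\in F(n_{l+3}^2)$ and $\xi,\xi'\in P_lH$, we will have
$$\Big|\langle\phi(f)I_j\xi,I_j\xi'\rangle-\int f\,G_jY_j\xi\,\overline{G_jY_j\xi'}\,d\nu_j\Big|\le2^{-l}\|\xi\|\|\xi'\|.\tag{9}$$

Partition $\operatorname{supp}\nu_j$ into finitely many nonempty Borel sets $\Omega$ on which these $f$ oscillate by less than $2^{-l-1}$. Since $\Omega\subseteq q_0(O_j)$ and $D$ is dense, there is $y_\Omega\in D\cap O_j$ such that $|f-f(y_\Omega)|<2^{-l}$ on $\Omega$ for all these $f$.

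Choose an isometry $\iota_\Omega$ from the finite dimensional space $1_\Omega G_jY_jP_lH$ into $R_2H_{y_\Omega}$. Take its range orthogonal to $p_{t_l}H$ and to the finitely many ranges chosen earlier. Let $M_j$ be the sum of these ranges, and put
$$I_j\xi=\sum_\Omega\iota_\Omega(1_\Omega G_jY_j\xi).$$
All the requirements hold.

Now $\Gamma=\sum_jI_jL_j$ is an isometry from $H$ into $R_2H$. We check that it essentially commutes with $\phi(f)$ for $f\in A_\delta$. Let $\varepsilon_l$ be the largest oscillation of $f$ on a set $O_j$ with $j\in\Lambda_l$, so that $\varepsilon_l\to0$. Subtracting from $f$ one of its values on $O_j$ gives
$$\|[\phi(f),I_jL_j]\xi\|\le2\varepsilon_l\|L_j\xi\|\qquad(j\in\Lambda_l).$$
The vectors on the left lie in the orthogonal spaces $M_j$. So the terms with $l\ge l_0$ sum to an operator of norm at most $2\sup_{l\ge l_0}\varepsilon_l$. The remaining terms sum to an operator of finite rank. Hence $[\phi(f),\Gamma]$ is compact.

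**Step 5: the symmetry.** Let $R_3$ be the projection $R_1-J(1-R)J^*$. The four spaces
$$(1-R)H,\qquad J(1-R)H,\qquad R_3H,\qquad\Gamma R_3H$$
are pairwise orthogonal. Let $W$ be the symmetry that exchanges the first two by $J$, exchanges the last two by $\Gamma$, and fixes the orthogonal complement of their sum.

The operator $W$ is a \*-polynomial in $R_1,R_2,J,\Gamma$, so it essentially commutes with $\phi(A_\delta)$. Put $U_{\delta+1}=WU_\delta$. This preserves coherence, by Lemma 2(b) applied to $U_\delta^*WU_\delta$. We have $\phi_{\delta+1}=W\phi(\cdot)W$.

Since $(W-J)(1-R)=0$, (2) gives $\|(W-J)e_a\|\to0$. By (3),
$$\|e_a(\phi_{\delta+1}(b)-\phi(Eb))e_a\|\to0\qquad(b\in A_{\delta+1}).$$
This proves (1) for $\delta+1$.

The operator $\phi(b_s)J$ has range in $R_1H$. By (3) and $Eb_s=0$, the operator $(R_1-R_3)\phi(b_s)J$ is compact. Since $(W-\Gamma)R_3=0$, it follows that $(W-\Gamma)\phi(b_s)J$ is compact. Therefore
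$$\|(\phi_{\delta+1}(b_s)-\Gamma\phi(b_s)J)e_a\|\to0\qquad(s\le r).\tag{10}$$

This completes the recursion. Let $\psi$ be the resulting embedding.

### 5.4. Maximality

Suppose that $T=T^*$ and that $\pi T\notin\psi(A)$ commutes with $\psi(A)$. Then $\pi T$ splits the character corresponding to some $x\in K$. Let $\lambda\ne\lambda'$ be its values on two extensions.

**Claim.** *There is $\gamma<\omega_1$ such that for every $a\ge1$ some $(\gamma,a)$-pair $(v_a,v_a')$ satisfies*
$$\|(T-\lambda)v_a\|<1/a,\qquad\|(T-\lambda')v_a'\|<1/a.$$

*Proof.* The closing-off argument is adapted from Pelayo-Gómez [PG, §5].

For each $\alpha$, Lemma 1 gives a function $h_\alpha$ and unit vectors $v_{\alpha,n},v'_{\alpha,n}$ supported in $[n,h_\alpha(n))$ with the following properties as $n\to\infty$. First, $(T-\lambda)v_{\alpha,n}\to0$ and $(T-\lambda')v'_{\alpha,n}\to0$. Second, for every $f\in A_\alpha$, the operator $\phi_\alpha(f)-f(x)$ sends both sequences to norm null sequences.

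Choose $\alpha^*>\alpha$ with $h_\alpha(n)\le g_{\alpha^*}(n)$ for infinitely many $n$. Let $\gamma$ be a nonzero countable limit ordinal closed under $\alpha\mapsto\alpha^*$.

Given $a$, choose $\alpha<\gamma$ such that each $f_i^\gamma$, $i<a$, is within $1/(4a)$ of an element of $A_\alpha$. On $A_\alpha$, the representations $\phi_\gamma$ and $\phi_\alpha$ agree modulo $\mathbb K$. There are infinitely many $n$ with $h_\alpha(n)\le g_\gamma(n)$. For any sufficiently large such $n$, the pair $(v_{\alpha,n},v'_{\alpha,n})$ is as required. ∎

Choose $m(a)>a$ with $v_a,v_a'\in p_{m(a)}H$. Since $T$ essentially commutes with $\rho(A_0)$, we can choose $h(a)\ge m(a)$ with
$$\|[T,\rho(f)](1-p_{h(a)})\|<1/a\qquad(f\in F(m(a)^2)).\tag{11}$$
Now choose $\delta\ge\gamma$ for which $X=\{a\ge1:h(a)\le g_\delta(a)\}$ is infinite.

From here on we use the objects constructed at stage $\delta$, and all limits are taken as $a\to\infty$ in $X$. Note that $v_a,v_a'\in e_aH$ for $a\in X$.

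By (3), $\sum_s\|\phi(b_s)Jv_a\|^2\to1$. After passing to an infinite subset of $X$, fix $s$ such that the vectors
$$u_a=\phi(b_s)Jv_a,\qquad u_a'=\phi(b_s)Jv_a'$$
satisfy $\|u_a\|^2\ge1/(2r)$.

Define $l=l(a)$ by $n_{l-2}\le a<n_{l-1}$. By (4), $m(a)\le h(a)\le n_l$, so $v_a$ and $v_a'$ are supported in $[n_{l-2},n_l)$. By (5),
$$(1-P_l)u_a\to0,\qquad(1-P_l)u_a'\to0.\tag{12}$$

**Two distant approximate eigenvectors.** Put $\Lambda(a)=\bigcup_{|l'-l|\le3}\Lambda_{l'}$ and
$$w_a=\sum_{j\in\Lambda(a)}I_jL_ju_a,\qquad w_a'=\sum_{j\in\Lambda(a)}I_jL_ju_a'.$$
Since $L_jP_l=0$ for $j\notin\Lambda(a)$, (12) gives $w_a-\Gamma u_a\to0$. By (10), $w_a-\phi_{\delta+1}(b_s)v_a\to0$. The same holds for the primed vectors.

The operator $T$ essentially commutes with $\phi_{\delta+1}(b_s)$, and $v_a,v_a'$ tend weakly to zero. Hence
$$(T-\lambda)w_a\to0,\qquad(T-\lambda')w_a'\to0.\tag{13}$$

**Linking them by an element of $A_0$.** Define $\zeta_j=Y_jL_ju_a$ and $\zeta_j'=Y_jL_ju_a'$ for $j\in\Lambda(a)$, and let all other components be zero. By (4), $\Lambda(a)\subseteq[0,a)$. Together with (7), this shows that $\zeta,\zeta'\in\mathcal Z_{m(a)^2}$ for large $a$.

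For $u\in H$ put
$$\theta(u)=(\|\phi(\chi_j)u\|)_{j\in\Lambda_l}\in\ell_2(\Lambda_l).$$
This map preserves norms and is 1-Lipschitz. The pair $(v_a,v_a')$ is a $(\gamma,n_{l-2})$-pair, so (6) gives
$$\|\theta(u_a)-\theta(u_a')\|^2\le\sum_{j\in\Lambda_l}\Big|\|\phi(\chi_j)u_a\|^2-\|\phi(\chi_j)u_a'\|^2\Big|\to0.$$
Using (12), we obtain
$$\sum_j\|\zeta_j\|\|\zeta_j'\|\ge\tfrac14\langle\theta(P_lu_a),\theta(P_lu_a')\rangle=\tfrac14\|u_a\|^2+o(1)\ge\frac1{8r}-o(1).$$
By Lemma 6 there is $f_a\in F(m(a)^2)\subseteq F(n_l^2)$ with
$$|\Phi_{f_a}(\zeta,\zeta')|\ge\frac1{64r}-o(1).$$

Estimate (9) applies to $f_a$ for every $j\in\Lambda(a)$. The $M_j$ are orthogonal and invariant under $\phi(A)$, so Cauchy–Schwarz gives
$$|\langle\phi(f_a)w_a,w_a'\rangle-\Phi_{f_a}(\zeta,\zeta')|\le2^{3-l}\|u_a\|\|u_a'\|\to0.$$
Also $p_{t_{l-3}}w_a=0$, so (8) gives $(\phi(f_a)-\rho(f_a))w_a\to0$. Therefore
$$\liminf|\langle\rho(f_a)w_a,w_a'\rangle|\ge\frac1{64r}.\tag{14}$$

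**The contradiction.** Since $t_{l-3}\ge n_l\ge h(a)$, (11) gives $[T,\rho(f_a)]w_a\to0$. By (13),
$$(\lambda'-\lambda)\langle\rho(f_a)w_a,w_a'\rangle=\langle[T,\rho(f_a)]w_a,w_a'\rangle+o(1)\to0.$$
This contradicts (14). Hence $\psi(A)$ is a masa, and Theorem B is proved. ∎
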